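\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\inv}{^{-1}}
\newcommand{\cay}{\operatorname{Cay}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\wid}{\operatorname{width}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{prob}{Problem}

\begin{document}

\title{Marked Groups with Isomorphic Cayley Graphs and Arbitrary Borel Chromatic Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

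\begin{abstract}
\noindent For any integers $k,l\geq 3$ we find two marked groups with isomorphic Cayley graphs whose shift graphs have Borel chromatic numbers $k$ and $l$. No other pairs are possible for infinite groups. In earlier examples the larger number was less than twice the smaller. The same groups realize $k$ and $l$ as measure chromatic numbers and as approximate measure chromatic numbers.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \textit{coloring} of a graph $\G$ is a function on its vertices which takes different values at the two ends of each edge. The smallest possible number of values is the \textit{chromatic number} $\chi(\G)$. When the vertices form a standard Borel space and only Borel functions are allowed, the smallest number is the \textit{Borel chromatic number} $\chi_B(\G)$. We refer to \cite{KM} for background.

A \textit{marked group} is a group $\Gamma$ together with a finite symmetric generating set $S$ which omits the identity. Each free action of $\Gamma$ determines a graph, in which $x$ is joined to $sx$ for $s\in S$. Left multiplication gives the \textit{Cayley graph} $\cay(\Gamma)$. The shift $(gx)(h)=x(g\inv h)$, restricted to the set $F(2^\Gamma)$ of points of $2^\Gamma$ with trivial stabilizer, gives the \textit{shift graph}, also written $F(2^\Gamma)$.

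Every component of the shift graph is a copy of the Cayley graph, and Kechris and Marks \cite{KM} asked whether $\cay(\Gamma)$ determines $\chi_B(F(2^\Gamma))$. Weilacher \cite{W1} showed that it does not. For each $k\geq3$ he found marked groups whose Cayley graphs are isomorphic, of chromatic number $k$, and whose shift graphs have Borel chromatic numbers $k$ and $k+1$. He later obtained the pair $k+1$ and $2k-1$ \cite{W2}, which is the largest separation we know of in the literature. Thornton \cite{T} showed that the Cayley graph also fails to determine whether there are approximate factor of i.i.d.\ 3-colorings. This leaves the following question.

\begin{prob}\label{prob:main}
Which pairs $(\chi_B(F(2^\Gamma)),\chi_B(F(2^\Delta)))$ occur when $\Gamma$ and $\Delta$ are infinite marked groups with isomorphic Cayley graphs? Is either number bounded by a function of the other?
\end{prob}

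The groups in \cite{W1,W2} have two ends, and for such groups there is a bound: $\chi_B\leq2\chi-1$ \cite{W2}. The same inequality holds for all locally finite Borel graphs of finite Borel asymptotic dimension \cite{CJMST}. We show that there is no bound in general. In fact, the number $k+1$ in the main theorem of \cite{W1} can be replaced by any $l\geq k$.

\begin{theorem}\label{th:main}
Let $3\leq k\leq l$. There are infinite marked groups $\Gamma$ and $\Delta$ with isomorphic Cayley graphs such that
\begin{enumerate}[label=(\roman*)]
\item $\chi_B(F(2^\Gamma))=\chi(\cay(\Gamma))=\chi(\cay(\Delta))=k$,
\item $\chi_B(F(2^\Delta))=l$.
\end{enumerate}
\end{theorem}

The shift graph of an infinite marked group has Borel chromatic number at least 3 \cite[Proposition 1]{W1}, and this number is finite \cite{KST}. So Theorem \ref{th:main} answers Problem \ref{prob:main} completely.

In Section \ref{sec:ex} we give a simpler pair of groups, with bipartite Cayley graphs, for which one number is at most 9 and the other is arbitrarily large. The groups are built from nonamenable approximations to the lamplighter group. Upper bounds come from their local resemblance to amenable groups. Lower bounds come from a Borsuk--Ulam theorem for Bernoulli shifts of products of nonamenable groups, proved in Section \ref{sec:bu}. Section \ref{sec:big} contains the proof of Theorem \ref{th:main}. Section \ref{sec:measure} records its measurable versions, and Section \ref{sec:probs} lists some remaining questions.

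\section{A First Example}\label{sec:ex}

We use two results from the literature. First, a Borel graph with all degrees at most $d$ has a Borel $(d+1)$-coloring \cite[Proposition 4.6]{KST}. The second is a special case of the bound on dynamic asymptotic dimension in \cite[Theorem 1.3]{CJMST}, with the open cover refined to a clopen partition.

\begin{theorem}[\cite{CJMST}]\label{th:dad}
Let $W$ be a finitely generated virtually abelian group of rank at most $N$, acting freely and continuously on a compact zero-dimensional metrizable space $Z$. For each finite $B\subset W$ there is a clopen partition $Z=Z_0\sqcup\dots\sqcup Z_N$ such that, for each $i$, the equivalence relation generated by the pairs $(z,bz)\in Z_i^2$ with $b\in B$ has classes of bounded finite size.
\end{theorem}

For a positive integer $R$, put
\[
A_R=\langle a_n\ (n\in\Z)\mid a_n^2=1,\ [a_n,a_{n'}]=1\text{ for }|n-n'|\leq R\rangle,\qquad L_R=A_R\rtimes\Z,
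\]
where $\Z$ shifts the indices. Killing all generators except $a_0,a_{R+1},a_{2R+2}$ maps $A_R$ onto a free product of three groups of order 2. Hence $A_R$ is nonamenable.

Let $K$ be a finitely generated virtually abelian group and let $m,D\geq1$. Writing $L\wr S_m$ for $L^m\rtimes S_m$, define
\begin{equation}\label{eq:G}
W=K\times(\Z\wr S_m)^D,\qquad G_R=K\times(L_R\wr S_m)^D=A_R^{mD}\rtimes W.
\end{equation}
Let $U_s\leq A_R^{mD}$ be generated by the $a_n$ with $|n|\leq s$ in all $mD$ coordinates. It is a finite elementary abelian 2-group when $2s\leq R$. For $w\in W$, let $|w|$ be the sup norm of its translation part in $\Z^{mD}$. Conjugation by $w^{\pm1}$ takes $U_s$ into $U_{s+|w|}$.

All our upper bounds rest on the next lemma. The first half of its proof is a standard use of dynamic asymptotic dimension; compare \cite{GWY}.

\begin{lemma}\label{lem:slow}
Let $N$ be at least the rank of $W$. Let $Y$ be an $(N-1)$-connected compact metric space on which $K$ acts isometrically through a finite quotient, and let $G_R$ act on $Y$ through $K$. Fix a finite $B\subset W$, an integer $s\geq0$ and $\epsilon>0$. If $R$ is large enough, every free Borel $G_R$-space $X$ admits a Borel map $f:X\to Y$ with
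\[
\dist(f(gx),gf(x))<\epsilon\qquad\text{for all }x\in X,\ g\in U_sBU_s.
\]
\end{lemma}

\begin{proof}
We may assume that $B$ is symmetric and contains 1. For $w\in W\setminus\{1\}$ let $n_w=2^{2mD|w|+1}+1$. Let $Z$ be the space of all families $z=(z_w)_{w\neq1}$ of functions $z_w:W\to\{1,\dots,n_w\}$ satisfying $z_w(wg)\neq z_w(g)$ for all $g$. It is compact, metrizable and zero-dimensional. The action $(hz)_w(g)=z_w(gh)$ is free, because $(wz)_w(1)\neq z_w(1)$. None of this depends on $R$.

We first find a locally constant $f_0:Z\to Y$ with $\dist(f_0(bz),bf_0(z))<\epsilon$ for $b\in B$. Let $d_B$ be the path distance on $Z$ defined by $B$. Fix $n\geq1$ and apply Theorem \ref{th:dad} to $B^{2n+1}$. Embed $Z$ in Cantor space, and call the lexicographically least point of each resulting class its \textit{root}. If $d_B(z,Z_i)\leq n$, the points of $Z_i$ within distance $n$ of $z$ lie in one class. Let $g_i(z)\in W$ be the element taking the root of that class to $z$. Then $g_i$ is locally constant, and $g_i(bz)=bg_i(z)$ for $b\in B$ whenever both sides are defined.

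Let $\bar K$ be the given finite quotient of $K$, and let $\lambda_i(z)=\max(0,n-d_B(z,Z_i))$. Define a point in the join of $N+1$ copies of $\bar K$ by
\[
\beta(z)=\frac{\sum_i\lambda_i(z)\,(i,\overline{g_i(z)})}{\sum_i\lambda_i(z)}.
\]
The denominator is at least $n$, so $\|\beta(bz)-b\beta(z)\|_1\leq2(N+1)/n$ for $b\in B$. The join is a finite free $\bar K$-complex of dimension $N$. Since $Y$ is $(N-1)$-connected, we can build an equivariant continuous map from the join to $Y$, one skeleton at a time. For large $n$, its composition with $\beta$ is the required $f_0$.

Now let $X$ be a free Borel $G_R$-space and $q=\lfloor R/2\rfloor$. For $w\neq1$ with $|w|\leq q$, consider the graph on the space of $U_q$-orbits which joins $U_qx$ to $U_qwx$ for each $x$. It has no loops, and its degrees are at most $2[U_q:U_{q-|w|}]=n_w-1$. So there is a $U_q$-invariant Borel map $c_w:X\to\{1,\dots,n_w\}$ with $c_w(wx)\neq c_w(x)$. For $|w|>q$, choose such a map without requiring invariance; this is possible as $n_w\geq3$.

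The formula $\pi(x)_w(g)=c_w(gx)$ defines a $W$-equivariant Borel map $\pi:X\to Z$. Its $(w,g)$ coordinate is $U_s$-invariant when $|w|\leq q$ and $|g|+s\leq q$. Since $f_0$ depends on finitely many coordinates, $f=f_0\circ\pi$ is $U_s$-invariant for large $R$. As $U_s$ acts trivially on $Y$, the lemma follows.
\end{proof}

Here is our main choice of $Y$. Let $Y_N$ be the set of functions $y:\Z\to\R$ of period $N+2$ whose positive and negative parts $y^+,y^-\geq0$ each sum to 1 over a period. With the sup metric, this is a sphere of dimension $N$. Give $\T=(\R/2\Z)^2$ the max metric, which has diameter 1. Define a continuous map $\psi:Y_N\times\Z\to\T$, periodic in its second variable, by
\[
\psi(y,u)=\Big(\sum_{n=0}^{N+1}n\,y^+(u+n),\ \sum_{n=0}^{N+1}n\,y^-(u+n)\Big).
\]
Circle-valued sequences like these appear in work on the marker property \cite{TTY,ShT}. What matters for us is that $\T$ does not depend on $N$.

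\begin{lemma}\label{lem:psi}
For all $y\in Y_N$ and $u,n\in\Z$, we have $\psi(y(\cdot-n),u+n)=\psi(y,u)$ and $\dist(\psi(y,u),\psi(y,u+1))=1$.
\end{lemma}
\begin{proof}
The first identity is immediate. Replacing $u$ by $u+1$ changes the two sums by $(N+2)y^\pm(u)-1$, and at least one of $y^+(u),y^-(u)$ is zero.
\end{proof}

Let $T_0=\{1,a_0,b,b\inv\}\subset L_R$, where $b$ generates the factor $\Z$. Let $D_\infty$ be the infinite dihedral group, generated by involutions $\rho,\rho'$. Our first pair is
\[
\Gamma'=(\Z\times L_R^D,\ \{\pm1\}\times T_0^D),\qquad
\Delta'=(D_\infty\times L_R^D,\ \{\rho,\rho'\}\times T_0^D),
\]
where $T_0^D$ is the Cartesian power. The Cayley graphs of both first factors are lines. Identifying these lines gives $\cay(\Gamma')\cong\cay(\Delta')$, and parity along the line shows that these graphs are bipartite.

\begin{theorem}\label{th:first}
For each $D$ and all large enough $R$, we have $\chi_B(F(2^{\Gamma'}))\leq9$ and $\chi_B(F(2^{\Delta'}))>D/2$.
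\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:slow} to $X=F(2^{\Gamma'})$ with $K=\Z$, $m=1$, $s=0$, $B=\{\pm1\}\times\{0,\pm1\}^D$ and the translation action on $Y_{D+1}$. If $\epsilon$ is small, Lemma \ref{lem:psi} shows that $x\mapsto\psi(f(x),0)$ sends adjacent points to points more than $2/3$ apart. Cutting $\T$ into nine squares of side $2/3$ gives a Borel 9-coloring. The lower bound is the case $p=2$ of Theorem \ref{th:bu} below.
\end{proof}

\section{A Borsuk--Ulam Theorem for Bernoulli Shifts}\label{sec:bu}

In this section $P=\langle\rho\rangle$ is a group of prime order $p$, and $H_1,\dots,H_D$ are nonamenable groups with finite symmetric generating sets $T_i\ni1$. Put $H=\prod_iH_i$ and $T=\prod_iT_i$. All chains and cochains have coefficients in $\F_p$.

\begin{theorem}\label{th:bu}
Let $\Delta$ be a countable group containing $P\times H$, and let $\mu$ be the uniform product measure on $2^\Delta$. If $np\leq D$, there is $\epsilon>0$ such that every measurable $c:2^\Delta\to\{1,\dots,n\}$ satisfies
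\[
\mu\{x\mid c(\rho tx)=c(x)\text{ for some }t\in T\}\geq\epsilon.
\]
\end{theorem}

Recall that $F(2^\Delta)$ is conull, so this applies to colorings of shift graphs. Topological lower bounds for chromatic numbers go back to Lov\'asz \cite{L}. To make them work for measurable colorings, we adapt to higher degrees Popa's method of playing a spectral gap against a deformation of the Bernoulli shift \cite{P}. The inductive filling of small cycles follows Gromov \cite{G}. Lemma \ref{lem:fill} is an inequality of the kind known for finite complexes as small-set coboundary expansion; see \cite{EK}, and \cite{DLV} for cubical complexes built from commuting permutations.

\subsection{Small Cocycles}

Let $(X,\mu)$ be a Bernoulli shift of $H$ over a standard probability space. It is also a Bernoulli shift of each subgroup. In particular, the representation of $H_i$ on mean-zero $L^2$ functions is contained in a multiple of the regular representation. By Kesten's criterion, averaging over $T_i$ has norm less than 1 on these functions.

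A \textit{$j$-cube} is a pair $(x,t)\in X\times T$ such that exactly $j$ coordinates of $t$ differ from 1. We call $x$ its \textit{base point}. Its \textit{vertices} are the points $t'x$, where $t'$ is obtained from $t$ by replacing some coordinates with 1. Its boundary is
\[
\partial(x,t)=\sum_{i:\,t_i\neq1}(-1)^{|\{i'>i\,\mid\,t_{i'}\neq1\}|}\big((t_ix,tt_i\inv)-(x,tt_i\inv)\big).
\]
As usual $\partial^2=0$. We identify 0-cubes with points, and measure sets of cubes by the product of $\mu$ with counting measure. Let $C^j$ be the space of measurable $\F_p$-valued functions on $j$-cubes, modulo null sets, with $C^j=0$ for $j<0$. Put $\delta\alpha=\alpha\circ\partial$, and let $\|\alpha\|$ be the measure of the support of $\alpha$. This defines a complete metric for which $\delta$ is Lipschitz.

\begin{lemma}\label{lem:fill}
There are $\eta,\kappa>0$ such that for each $j<D$ and $\alpha\in C^j$ with $\|\alpha\|\leq\eta$, some $\beta\in C^{j-1}$ satisfies
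\[
\|\beta\|\leq\kappa\|\alpha\|\qquad\text{and}\qquad\|\alpha-\delta\beta\|\leq\kappa\|\delta\alpha\|.
\]
\end{lemma}

\begin{proof}
We induct on $D$, the case $D=0$ being trivial. Primes refer to the action of the first $D-1$ factors on the same space $X$. Split $\alpha\in C^j$ according to the last coordinate of a cube, into $\alpha_1\in C'^j$ and $\alpha_t\in C'^{j-1}$ for $t\in T_D\setminus\{1\}$. For $g\in H_D$, let a superscript $g$ denote precomposition with $x\mapsto gx$. This is an isometry commuting with $\delta'$, and
\begin{equation}\label{eq:split}
(\delta\alpha)_1=\delta'\alpha_1,\qquad(\delta\alpha)_t=\alpha_1^t-\alpha_1-\delta'\alpha_t\quad(t\neq1).
\end{equation}
Let $\tau=|T'|$, and let $\lambda<1$ be the norm of averaging over $T_D$ on mean-zero functions. Choose positive integers $M,\ell$ and then $\eta_1>0$ so that
\[
M\geq48\tau^2\kappa',\qquad\tau^{M+1}\lambda^\ell\leq\tfrac18,\qquad\tau^{M+1}\eta_1\leq\tfrac18,\qquad\ell\eta_1\leq\eta'.
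\]

\textit{Claim.} If $\|\alpha\|\leq\eta_1$ and $a:=\|\alpha_1\|>8\ell\|\delta\alpha\|$, there is $\beta\in C'^{j-1}$ with $\|\beta\|\leq3\kappa'a$ and $\|\alpha_1-\delta'\beta\|\leq a/2$.

Let $V_0$ be the set of base points of cubes in the support of $\alpha_1$, and let $V_{i+1}=T'V_i$. Then $\mu(V_i)\leq\tau^ia$. Averaging over words of length $\ell$ in $T_D$, we find such a word $g$ with
\begin{equation}\label{eq:far}
\mu(V_M\cap g\inv V_0)\leq\mu(V_M)\mu(V_0)+\lambda^\ell\sqrt{\mu(V_M)\mu(V_0)}\leq\frac a{4\tau}.
\end{equation}
Summing translates of \eqref{eq:split} along this word gives
\[
\alpha_1^g-\alpha_1=\delta'\gamma+\xi,\qquad\|\gamma\|\leq\ell\|\alpha\|\leq\eta',\qquad\|\xi\|\leq\ell\|\delta\alpha\|\leq a/8.
\]
Here $\gamma$ has degree $j-1<D-1$, and $\|\delta'\gamma\|\leq3a$. By induction we can subtract a coboundary from $\gamma$ and assume $\|\gamma\|\leq3\kappa'a$.

We now cut $\gamma$ off near $V_0$. Regard $1_{V_i}$ as a function of the base point, and put $\zeta_i=\delta'(1_{V_i}\gamma)-1_{V_i}\delta'\gamma$ for $1\leq i\leq M$. Suppose $\zeta_i$ is nonzero on a cube based at $x$. Then $T'x$ meets both $V_i$ and its complement, so $x\in V_{i+1}\setminus V_{i-1}$. Also, $T'x$ contains the base point of a cube in the support of $\gamma$. Hence $\sum_i\|\zeta_i\|\leq2\tau^2\|\gamma\|$, and $\|\zeta_i\|\leq a/8$ for some $i$. For this $i$, let $\beta=-1_{V_i}\gamma$. Then
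\[
\alpha_1-\delta'\beta=\zeta_i+1_{V_i}\alpha_1^g-1_{V_i}\xi.
\]
By \eqref{eq:far} this has norm at most $a/8+a/4+a/8$, proving the claim.

Now start with any sufficiently small $\alpha$. As long as $\|\alpha_1\|>8\ell\|\delta\alpha\|$, take $\beta$ from the claim, extend it by zero to an element of $C^{j-1}$, and replace $\alpha$ by $\alpha-\delta\beta$. This leaves $\delta\alpha$ unchanged and at least halves $\|\alpha_1\|$. The norms of the cochains $\beta$ sum to at most $6\kappa'$ times the original $\|\alpha\|$. So if $\eta$ is small, every iterate has norm at most $\min(\eta_1,\eta')$. The process stops or converges, and in either case we reach $\|\alpha_1\|\leq8\ell\|\delta\alpha\|$.

By \eqref{eq:split} we then have $\|\delta'\alpha_t\|\leq(16\ell+1)\|\delta\alpha\|$ for $t\neq1$. Induction gives $\beta_t\in C'^{j-2}$ with $\|\beta_t\|\leq\kappa'\|\alpha_t\|$ and $\|\alpha_t+\delta'\beta_t\|\leq\kappa'(16\ell+1)\|\delta\alpha\|$. One last correction, with components $\beta_1=0$ and these $\beta_t$, finishes the proof.
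\end{proof}

Let $\Sigma$ be a finite simplicial complex. Let $\HH_i(X)$ be the space of measurable functions $\phi$, modulo null sets, which for every $j$ assign to each $j$-cube a simplicial chain in $C_{i+j}(\Sigma)$. Again $\|\phi\|$ is the measure of the support. These spaces form a chain complex with the Lipschitz differential $d\phi=\partial\phi-(-1)^i\phi\partial$.

\begin{lemma}\label{lem:hom}
Suppose $\dim\Sigma\leq D-2$. There are $\eta_2,\kappa_2>0$ such that each $z\in\HH_i(X)$ with $i\geq-1$, $dz=0$ and $\|z\|\leq\eta_2$ equals $dw$ for some $w$ with $\|w\|\leq\kappa_2\|z\|$.

Suppose further that $P$ acts on $(X,\mu)$ commuting with $H$, and acts on $\Sigma$ permuting the simplices freely. If $z$ is $P$-equivariant, then $w$ can be taken $P$-equivariant.
\end{lemma}
\begin{proof}
Let $j$ be the largest dimension of cubes on which $z$ is nonzero. Since $i+j\leq\dim\Sigma$, we have $j<D$. On $(j+1)$-cubes, the equation $dz=0$ says that the coefficient in $z$ of each $(i+j)$-simplex is a cocycle in $C^j$. By Lemma \ref{lem:fill} each of these is the coboundary of a cochain of norm $O(\|z\|)$. Together these cochains give $w_j\in\HH_{i+1}(X)$, supported on $(j-1)$-cubes, such that $z-(-1)^idw_j$ vanishes on cubes of dimension at least $j$. Repeat this at most $D$ times. In the equivariant case, use Lemma \ref{lem:fill} for one simplex in each orbit and extend by equivariance.
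\end{proof}

\subsection{Proof of Theorem \ref{th:bu}}

Let $X=(\R^p)^H$ with the product of standard Gaussian measures, and let $\rho$ permute the coordinates of $\R^p$ cyclically. This is a Bernoulli shift of $P\times H$ with atomless base, so it factors onto the $(P\times H)$-space $2^\Delta$. We may therefore assume that $c$ is defined on $X$. Let $E$ be the set of $x$ with $c(\rho tx)=c(x)$ for some $t\in T$. We derive a contradiction when $\mu(E)$ is smaller than a constant independent of $c$.

Let $\Sigma$ be the complex on $\{1,\dots,n\}\times\Z/p\Z$ whose simplices are the sets containing no pair $(a,i),(a,i+1)$. Its dimension is at most $n(p-1)-1\leq D-2$. Let $\rho(a,i)=(a,i+1)$. Since $p$ is prime, $P$ permutes the nonempty simplices freely.

\textit{Step 1: a chain map from the cubes to $\Sigma$.} Off a null set, choose a measurable $\iota:X\to\Z/p\Z$ with $\iota(\rho x)=\iota(x)+1$. Give $x$ the label $(c(\rho^{-\iota(x)}x),\iota(x))$. This labeling is $P$-equivariant. Call a cube \textit{good} if the labels of its vertices span a simplex of $\Sigma$. A cube which is not good has vertices $x'$ and $tx'$, with $t\in T$, labeled $(a,i)$ and $(a,i+1)$. Then $\rho^{-i-1}tx'\in E$. So these cubes have total measure $O(\mu(E))$.

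Define an equivariant $\phi\in\HH_0(X)$ as follows. It sends each point to its label and vanishes on cubes which are not good. On a good cube $\sigma$ of positive dimension, inductively let $\phi(\sigma)$ be a chain in the simplex spanned by the labels of $\sigma$ with $\partial\phi(\sigma)=\phi(\partial\sigma)$. One exists because faces of good cubes are good and simplices are acyclic. We take the first such chain in a fixed list when the base point has $\iota=0$, and extend by equivariance.

The cycle $d\phi\in\HH_{-1}(X)$ vanishes on good cubes. By Lemma \ref{lem:hom}, we can change $\phi$ equivariantly on a set of measure $O(\mu(E))$ to arrange $d\phi=0$. The sum of the coefficients of the 0-chain $\phi(x)$ is then an $H$-invariant function of $x$. It equals 1 on a set of positive measure, hence almost everywhere by ergodicity.

\textit{Step 2: deformation.} Let $\Theta$ be the Stiefel manifold of linear maps $\R^{p+D+1}\to\R^p$ with orthonormal rows. It is compact and $D$-connected, and $P$ acts freely on it by permuting rows. Let $\tilde X=(\R^{p+D+1})^H$, again with Gaussian measure. Each $\theta\in\Theta$ gives a measure preserving $H$-equivariant map $\tilde X\to X$, and so a cycle
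\[
\phi_\theta\in\HH_0(\tilde X),\qquad\phi_\theta(y,t)=\phi(\theta y,t).
\]
Let $P$ act on $\HH_*(\tilde X)$ through its action on $\Sigma$ alone. Then $\phi_{\rho\theta}=\rho\phi_\theta$. Moreover, $\theta\mapsto\phi_\theta$ is continuous in norm. Indeed, for bounded continuous $g:X\to\R$ the map $\theta\mapsto g\circ\theta\in L^1(\tilde X)$ is continuous by dominated convergence. This extends to all $g\in L^1(X)$ by density, in particular to indicators of the level sets of $\phi(\cdot,t)$.

Triangulate $\Theta$ by lifting a fine triangulation of $\Theta/P$. We construct an equivariant chain map $\Phi:C_*(\Theta)\to\HH_*(\tilde X)$ with $\Phi(\theta)=\phi_\theta$ on vertices. Proceed by induction on dimension. For one simplex $s$ in each orbit, use Lemma \ref{lem:hom} to choose $\Phi(s)$ with
\[
d\Phi(s)=\Phi(\partial s),\qquad\|\Phi(s)\|\leq\kappa_2\|\Phi(\partial s)\|,
\]
and extend by equivariance. If $\|\phi_\theta-\phi_{\theta'}\|\leq\epsilon'$ along all edges, each cycle to be filled has norm $O(\epsilon')$, with a constant independent of the triangulation. So the lemma applies throughout if the triangulation is fine enough.

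\textit{Step 3: the contradiction.} For almost every $y\in\tilde X$, evaluation at the 0-cube $y$ turns $\Phi$ into an equivariant chain map $C_*(\Theta)\to C_*(\Sigma)$ which preserves the augmentation. This is impossible, by the usual algebraic proof of Dold's theorem \cite{Do}. Let $\mathcal F_*$ be a free resolution of $\F_p$ over $\F_p[P]$. Since $\Theta$ is $D$-connected and $C_*(\Sigma)$ is free, in degrees at most $D+1$ we get augmentation preserving equivariant chain maps
\[
\mathcal F_*\to C_*(\Theta)\to C_*(\Sigma)\to\mathcal F_*.
\]
Their composition induces the identity on $H_D(P;\F_p)\neq0$. But $C_D(\Sigma)=0$. \qed

\section{Proof of Theorem \ref{th:main}}\label{sec:big}

It is enough to treat $l>k$. For $l=k$, use two copies of the group $\Gamma$ obtained for $(k,k+1)$.

The plan is to produce a very large gap on a directed graph, and then pass to its walks of length $r$. This replaces each chromatic number by roughly its $r$-fold logarithm, and can be controlled well enough to give exactly $k$ and $l$. To obtain Cayley graphs we must work within a single orbit of walks, and the construction is designed for this.

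\subsection{Coloring Walks}

Our digraphs have no loops, and their in-degrees and out-degrees are finite and positive. For a digraph $\V$, let $\V^{(j)}$ have as vertices the directed walks $(v_0,\dots,v_j)$, with an arc $(v_0,\dots,v_j)\to(v_1,\dots,v_{j+1})$ for each walk of length $j+1$. Thus the vertices of $\V^{(j+1)}$ are the arcs of $\V^{(j)}$, and its arcs are the pairs of consecutive arcs of $\V^{(j)}$.

Let $\PP_0(q)$ be $\Z/q\Z$, ordered as an antichain. Let $\PP_{j+1}(q)$ be the set of nonempty proper downward closed subsets (\textit{downsets}) of $\PP_j(q)$, ordered by inclusion. The \textit{width} of a poset is the largest size of an antichain. The relation between colorings of $\V^{(j)}$ and iterated downsets is well known \cite{PR,RTWZ}, and was used in \cite{WZ} to bring gaps between chromatic numbers down to three colors. We need a numerical estimate and an equivariant version.

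\begin{lemma}\label{lem:width}
For $q\geq3$ and $r\geq6$,
\[
\wid\PP_r(q)\geq2^{2^{r-2}}\qquad\text{and}\qquad\wid\PP_r(q+1)\geq|\PP_r(q)|^2.
\]
\end{lemma}
\begin{proof}
An order embedding of posets induces, by downward closure, an order embedding of their posets of nonempty proper downsets. In particular, width $w\geq2$ at one stage gives width at least $\binom w{\lfloor w/2\rfloor}$ at the next. The poset $\PP_1(3)$ has four downsets of size three. So $\PP_2(q),\PP_3(q),\PP_4(q)$ have widths at least $4,6,20$. From then on the width is at least squared at each stage, which gives the first inequality.

For the second, write $\PP_j=\PP_j(q+1)$ and $\PP_j'=\PP_j(q)$. Identify $\PP_0$ with $\PP_0'\cup\{\infty\}$. Embed $\PP_2'$ in $\PP_2$ by sending $A$ to the downset generated by $\{s\cup\{\infty\}\mid s\in A\}$. The downsets
\[
B_1=\PP_1'\cup\{\PP_0'\},\qquad B_2=\PP_1'\cup\{\{\infty\}\}
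\]
are incomparable with each other. They are also incomparable with everything in the image, since each downset in the image omits a member of $\PP_1'$ and contains some $s\cup\{\infty\}$ with $s\neq\emptyset$. Adjoining $B_1$ or $B_2$ to the downsets of $\PP_2'$ therefore gives two mutually incomparable copies of $\PP_3'$ in $\PP_3$.

If $\PP_j$ contains $n$ mutually incomparable copies of $\PP_j'$, then $\PP_{j+1}$ contains the product $(\PP_{j+1}')^n$. Letting the last $n-1$ coordinates range over an antichain of size three, we get $3^{n-1}$ mutually incomparable copies of $\PP_{j+1}'$. So there are three copies at stage 4 and at least nine at each later stage. Hence $\PP_r$ contains $(\PP_r')^4$. If $x_1,\dots,x_n$ lists $\PP_r'$ compatibly with its order, the points $(x_i,x_{n+1-i},x_j,x_{n+1-j})$ form an antichain of size $n^2$.
\end{proof}

Suppose a countable group $\Lambda$ acts on a countable digraph $\V$ with finite vertex stabilizers, and $X$ is a free Borel $\Lambda$-space. The diagonal action on $X\times\V$ is free. It has a Borel transversal, since each vertex stabilizer has one on $X$. A \textit{$\Lambda$-coloring} of $X\times\V$ is a $\Lambda$-invariant Borel function $c$ with $c(x,u)\neq c(x,v)$ for all $x$ and all arcs $u\to v$.

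\begin{lemma}\label{lem:down}
Let $C=\Z/q'\Z$, where $q$ divides $q'$, act trivially on $\V$, and let $X$ be a free Borel $(\Lambda\times C)$-space. Suppose $r\geq1$ and $X\times\V$ has a $(\Lambda\times C)$-coloring with at most $\wid\PP_r(q)/q$ colors. Then $X\times\V^{(r)}$ has a $\Lambda$-coloring $c$ with values in $\Z/q\Z$ such that $c(i\cdot x,\omega)=c(x,\omega)+i$ for $i\in C$.
\end{lemma}
\begin{proof}
Let $\Lambda\times C$ act on each $\PP_j(q)$ through $\Z/q\Z$. The orbits in $\PP_r(q)$ form a poset. A chain of orbits lifts to a chain in $\PP_r(q)$, whose $q$ translates cover those orbits. By Dilworth's theorem there are therefore at least $\wid\PP_r(q)/q$ pairwise incomparable orbits. Assign distinct such orbits to the given colors. Choosing values on a transversal, we get an equivariant Borel map $c_0:X\times\V\to\PP_r(q)$ which sends each point into the orbit assigned to its color.

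Suppose $c_j:X\times\V^{(j)}\to\PP_{r-j}(q)$ is Borel and equivariant, and satisfies $c_j(x,u)\not\leq c_j(x,v)$ for arcs $u\to v$, as $c_0$ does. For an arc $uv$ choose
\[
c_{j+1}(x,uv)\in c_j(x,u)\setminus c_j(x,v),
\]
first on a transversal and then everywhere by equivariance. For consecutive arcs $uv$ and $vw$, the downset $c_j(x,v)$ contains $c_{j+1}(x,vw)$ but not $c_{j+1}(x,uv)$. So $c_{j+1}$ has the same properties. Take $c=c_r$.
\end{proof}

\subsection{The Construction}

For $r\geq6$, choose a prime $p$ with $2r+2\leq p\leq4r+4$, and put
\[
m=(2r+1)^{p(2r+1)},\qquad n_0=|\PP_r(l-1)|,\qquad D=pn_0,\qquad N=p^2+mD.
\]
Both $k(8p)^{2p^2}$ and $2pl(p^2+mp)$ are $2^{O(r^2\log r)}$. Fix $r$ so large that they are at most $2^{2^{r-2}}$. Lemma \ref{lem:width} then gives
\begin{equation}\label{eq:params}
k(8p)^{2p^2}\leq\wid\PP_r(k),\qquad l\cdot2pN\leq n_0^2\leq\wid\PP_r(l).
\end{equation}
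We work in the group $G=G_R$ of \eqref{eq:G}, with $K$ defined below. The integer $R\geq4r$ will be chosen last.

\medskip
\textit{The factor $K$.} This factor takes over the role of $\Z$ and $D_\infty$. Let $J=\F_p\times\F_p$, and call the sets $\{i\}\times\F_p$ \textit{rows}. Write $\mathbf e_j$ for the basis vectors of $\Z^J$. Let $K$ be the group of affine maps $g:u\mapsto\pi u+z$ of $\Z^J$, where $z\in\Z^J$ sums to zero on each row and $\pi$ permutes the basis by
\[
\pi(i,a)=(i+d,\,a+c_i)\qquad\text{with }d,c_i\in\F_p,\quad\textstyle\sum_ic_i=0.
\]
It is virtually abelian of rank less than $p^2$, so $W$ has rank at most $N$. Put
\[
\deg g=d,\qquad\wt g=\sum_{i,a}a\,z(i,a)\in\F_p.
\]
Both are homomorphisms. For $\wt$, this is because the sum is unchanged when $z$ is replaced by $\pi z$, the row sums being zero.

Let $\rho_0\in K$ be the permutation $(i,a)\mapsto(i+1,a)$, and let $u_0=\sum_{i=0}^r\mathbf e_{(i,0)}$. The row sums of $gu_0$ determine $\deg g$, so we can define $\lev(gu_0)=\deg g$.

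Let $g_*\in K$ have $d=0$, $c_r=-1$, $c_{2r+1}=1$, all other $c_i=0$, and $z=\mathbf e_{(r,0)}-\mathbf e_{(r,-1)}$. For $0\leq j\leq r$, the vector $\rho_0^ju_0$ agrees with $\mathbf e_{(r,0)}$ on row $r$ and vanishes on row $2r+1$. Hence
\begin{equation}\label{eq:gstar}
g_*\text{ fixes }u_0,\rho_0u_0,\dots,\rho_0^ru_0,\qquad\deg g_*=0,\qquad\wt g_*=1.
\end{equation}

\medskip
\textit{The factors $L_R\wr S_m$.} Index the $m$ coordinates by the functions $h:\F_p\times[-r,r]\to[-r,r]$, where $[-r,r]$ is an interval of integers. Write $a_{h,n}$ for the generator $a_n$ in coordinate $h$. The group $\Z\wr S_m$ acts affinely on $\Z^m$. It permutes the $a_{h,n}$ by conjugation in the same way that it permutes the hyperplanes $\{v\mid v(h)=n\}$.

For $(i,n)\in\F_p\times[-r,r]$, define $v_{i,n}\in\Z^m$ by $v_{i,n}(h)=h(i,n)$. Each permutation $\sigma$ of $\F_p\times[-r,r]$ induces $\hat\sigma\in S_m$ by $(\hat\sigma v)(h)=v(h\circ\sigma)$. This is a homomorphism, and
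\begin{equation}\label{eq:sym}
\hat\sigma v_{i,n}=v_{\sigma(i,n)}.
\end{equation}
Let $\rho_1\in S_m$ be induced by $(i,n)\mapsto(i+1,n)$. Let $\sigma_0$ be the cyclic shift $(i,n)\mapsto(i,n+1)$, with $r+1$ read as $-r$. Put $h_0(i,n)=n$ and $h_1=h_0\circ\sigma_0\inv$. Define $b_1\in\Z\wr S_m$ by
\[
(b_1v)(h_0)=v(h_1)+1,\qquad(b_1v)(h_1)=v(h_0)-1,
\]
leaving the other coordinates unchanged. It fixes $v_{i,n}$ for $n>-r$. So $b=b_1\hat\sigma_0$ satisfies
\[
bv_{i,n}=v_{i,n+1}\quad(n<r),\qquad(bv)(h_0)=v(h_0)+1\quad(v\in\Z^m).
\]
With $a=a_{h_0,0}$, it follows that $b^nab^{-n}=a_{h_0,n}$. Thus $T_0=\{1,a,b,b\inv\}$ generates a group $H_0$ which contains a copy of $A_R$, and is therefore nonamenable. The element $\rho_1$ commutes with $\hat\sigma_0$ and fixes the coordinates $h_0$ and $h_1$, so it commutes with $H_0$.

For $v\in\Z^m$, let $U(v)$ be the finite group generated by the $a_{h,n}$ with $|n-v(h)|\leq r$. Then $wU(v)w\inv=U(wv)$ for $w\in\Z\wr S_m$. Let $Q_1$ be the semidirect product of $U(v_{0,0})$ with the finite stabilizer of $v_{0,0}$ in $\Z\wr S_m$, and let $\V_1=(L_R\wr S_m)/Q_1$. We regard $\Z^m$ as a subset of $\V_1$ by identifying $wv_{0,0}$ with $wQ_1$. Then $U(v)$ fixes $v$.

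\medskip
\textit{The digraph.} The group $G$ acts transitively, with finite stabilizers, on $\V=Ku_0\times\V_1^D$. Let
\[
o=(u_0,v_{0,0},\dots,v_{0,0}),\qquad\rho=(\rho_0,\rho_1,\dots,\rho_1),
\]
and give $\V$ the arcs $go\to g\rho o$ for $g\in G$. Extend $\deg$, $\wt$ and $\lev$ to $G$ and $\V$ using the first coordinate. Each arc raises $\lev$ by 1. Let $\Omega\subset\V^{(r)}$ be the $G$-orbit of $\omega_0=(o,\rho o,\dots,\rho^ro)$.

Put $P=\langle\rho\rangle$, $H=H_0^D$ and $T=T_0^D$. Then $P\times H\leq G$ is a group of the kind considered in Section \ref{sec:bu}. The next lemma says that $\Omega$ contains all the walks needed for the lower bound.

\begin{lemma}\label{lem:orbit}
For all $t_1,\dots,t_r\in T$, the sequence $(o,\ \rho t_1o,\ \dots,\ \rho^rt_1\cdots t_ro)$ belongs to $\Omega$.
\end{lemma}
\begin{proof}
We may work in each factor of $G$ separately, and there is nothing to prove in $K$. So let $t_1,\dots,t_r\in T_0$. Write $t_1\cdots t_j=\nu_jb^{s_j}$, where $s_j$ is the exponent sum of $b$ and $\nu_j$ is a product of elements $a_{h_0,s_i}$ with $0\leq i<j$. We have $|s_j|\leq r$ and $|s_i-s_j|\leq r$. Since $v_{j,s_j}(h_0)=s_j$, it follows that $\nu_j\in U(v_{j,s_j})$. Therefore
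\[
\rho_1^jt_1\cdots t_jv_{0,0}=\nu_jv_{j,s_j}=v_{j,s_j}.
\]
As $r<p$, some permutation $\sigma$ sends $(j,0)$ to $(j,s_j)$ for all $0\leq j\leq r$. By \eqref{eq:sym}, $\hat\sigma$ sends $\rho_1^jv_{0,0}$ to $v_{j,s_j}$ for all these $j$.
\end{proof}

\textit{The marked groups.} Define subgroups of $G$ by
\[
\Gamma_0=\ker(\wt-\deg),\qquad\Delta_0=\ker(\wt).
\]
By \eqref{eq:gstar}, both homomorphisms map the stabilizer of $\omega_0$ onto $\F_p$. So $\Gamma_0$ and $\Delta_0$ are transitive on $\V$ and on $\Omega$, and their stabilizers of $\omega_0$ have the same finite order.

Let $C=\Z/kl\Z$. Define a locally finite graph $\G$ on $\Omega\times C$ as follows. Join $(\omega,i)$ to $(\omega',i)$ when $\V^{(r)}$ has an arc between $\omega$ and $\omega'$ in either direction. Join $(\omega,i)$ to $(\omega,i\pm j)$ for $1\leq j\leq k-1$. Let $*=(\omega_0,0)$.

Let $\Gamma$ be the subgroup of $\Gamma_0\times C$ preserving the component of $*$, marked by the finite symmetric set of $g$ for which $g*$ is adjacent to $*$. This set generates $\Gamma$, as one sees by following a walk of positive length from $*$ to $g*$. Define $\Delta\leq\Delta_0\times C$ in the same way.

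For either group, $g$ and $g'$ are adjacent in the Cayley graph exactly when $g\inv*$ and $g'^{-1}*$ are adjacent in $\G$. So, as in Sabidussi's construction \cite{S}, the Cayley graph is obtained from the component of $*$ by replacing each vertex with an independent set the size of the stabilizer. The stabilizers have equal order, so
\[
\cay(\Gamma)\cong\cay(\Delta).
\]

Let $\E$ be the digraph on $P\times H\leq\Delta_0$ with arcs $g\to g\rho t$ for $t\in T$. By Lemma \ref{lem:orbit},
\begin{equation}\label{eq:Xi}
\Xi(g_0,\dots,g_r)=((g_0o,\dots,g_ro),0)
\end{equation}
is a $(P\times H)$-equivariant map $\E^{(r)}\to\G$ taking arcs to edges, with $*$ in its image. The set $\rho T$ generates $P\times H$ as a semigroup, so $\E$ and $\E^{(r)}$ are strongly connected. It follows that $P\times H\leq\Delta$. In particular, both marked groups are infinite.

\subsection{The Chromatic Numbers}

The difference between the two groups comes from the following lemma. The corresponding statement for $\Delta_0$ fails at $g=\rho$.

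\begin{lemma}\label{lem:cycle}
Let $v\to v'$ be an arc of $\V$, with first coordinates $u$ and $u'$, so that $u'-u=\mathbf e_j-\mathbf e_{j'}$ for some $j\neq j'$. Suppose $g\in\Gamma_0$ sends $v$ to $v'$, and let $\pi$ be the permutation of $J$ underlying $g$. Then all cycles of $\pi$ have length $p$, and $j$ and $j'$ lie in different cycles.
\end{lemma}
\begin{proof}
Comparing levels gives $\deg g=1$, so $\wt g=1$. Since $\sum_ic_i=0$, there are $\alpha_i\in\F_p$ such that the cycles of $\pi$ are the sets $\{(i,\alpha_i+a)\mid i\in\F_p\}$ for $a\in\F_p$. The translation part $z=u'-\pi u$ has the same sum as $u'-u$ on each cycle. If $j$ and $j'$ were in one cycle, $z$ would sum to zero on every cycle as well as on every row. This would give
\[
\wt g=\sum_i\alpha_i\sum_az(i,\alpha_i+a)+\sum_aa\sum_iz(i,\alpha_i+a)=0.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:coarse}
If $R$ is large enough, then for every free Borel $G$-space $X$,
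\begin{enumerate}[label=(\alph*)]
\item $X\times\V$ has a $\Gamma_0$-coloring with $(8p)^{2p^2}$ colors,
\item $X\times\V$ has a $G$-coloring with $2pN$ colors.
\end{enumerate}
\end{prop}
\begin{proof}
Let $Y$ and $\epsilon$ be as in Lemma \ref{lem:slow}. We first show that for large $R$ there is a $G$-equivariant Borel map $f:X\times\V\to Y$ with
\begin{equation}\label{eq:slow}
\dist(f(x,v),f(x,v'))<\epsilon\qquad\text{for all arcs }v\to v'.
\end{equation}
Let $Q$ be the stabilizer of $o$. The finite set $B=(Q\cap W)\rho(Q\cap W)$ does not depend on $R$, and $Q\rho Q\subset U_{2r}BU_{2r}$. Let $f_1$ be given by Lemma \ref{lem:slow} for this $B$ and $s=2r$. Choose a Borel transversal $X_0$ for the action of $Q$ on $X$, and set $f(gx_0,go)=gf_1(x_0)$ for $x_0\in X_0$. If $(x,v)=g(x_0,o)$ and $(x,v')=g'(x_0',o)$ with $v\to v'$, then $g\inv g'\in Q\rho Q$ and $x_0=g\inv g'x_0'$. This gives \eqref{eq:slow}. We use it for two choices of $Y$ and $\epsilon$, both independent of $R$.

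(a) Take $Y=(Y_N)^J$. The element $g:u\mapsto\pi u+z$ of $K$ acts by $(gy)_{\pi j}=y_j(\cdot-z(\pi j))$. For $v\in\V$ with first coordinate $u$, put
\[
\Psi_j(x,v)=\psi(f(x,v)_j,u(j))\in\T\qquad(j\in J).
\]
By Lemma \ref{lem:psi}, $\Psi_{\pi j}(gx,gv)=\Psi_j(x,v)$. By the same lemma and uniform continuity, we can choose $\epsilon$ so that for each arc $v\to v'$,
\begin{equation}\label{eq:jump}
\dist(\Psi_j(x,v),\Psi_j(x,v'))\ \begin{cases}<1/(4p)&\text{if }u(j)=u'(j),\\>1/2&\text{otherwise.}\end{cases}
\end{equation}
Cut $\T$ into $(8p)^2$ squares of side $1/(4p)$. Choose a Borel transversal for $\Gamma_0$ on $X\times\V$ contained in $X\times\{o\}$. Color each of its points by the list of squares containing the $p^2$ values $\Psi_j$, and extend by $\Gamma_0$-invariance.

Suppose $(x,v)$ and $(x,v')$ get the same color, where $v\to v'$. Let $\gamma,\gamma'\in\Gamma_0$ move them into the transversal. Then $g=\gamma'^{-1}\gamma$ sends $v$ to $v'$, and its permutation $\pi$ satisfies
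\begin{equation}\label{eq:match}
\dist(\Psi_j(x,v),\Psi_{\pi j}(x,v'))\leq1/(4p)\qquad(j\in J).
\end{equation}
By Lemma \ref{lem:cycle}, some $p$-cycle of $\pi$ contains exactly one $j$ with $u(j)\neq u'(j)$. Go once around this cycle from $j$, alternating \eqref{eq:match} with the first case of \eqref{eq:jump}. We get $\dist(\Psi_j(x,v),\Psi_j(x,v'))\leq(2p-1)/(4p)<1/2$, which contradicts the second case.

(b) Let $Y$ be the unit sphere of $\mathbb C^N$ in the sup norm. Let $\zeta=\exp(2\pi\sqrt{-1}/p)$, and let $g$ act by the scalar $\zeta^{\deg g}$. The map $f'(x,v)=\zeta^{-\lev(v)}f(x,v)$ is $G$-invariant. For each arc $v\to v'$, the point $f'(x,v')$ is within $\epsilon$ of $\zeta\inv f'(x,v)$. Cut the unit circle into $2p$ equal intervals. Color $(x,v)$ by the index of the first coordinate of $f'(x,v)$ of modulus 1, together with the interval containing that coordinate. Multiplication by $\zeta\inv$ rotates by two intervals, so for small $\epsilon$ this is a $G$-coloring.
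\end{proof}

Fix $R$ as in the proposition. The next two theorems complete the proof of Theorem \ref{th:main}.

\begin{theorem}\label{th:upper}
$\chi_B(F(2^\Gamma))=\chi(\cay(\Gamma))=k$, and $\chi_B(F(2^\Delta))\leq l$.
\end{theorem}
\begin{proof}
The elements $0,\dots,k-1$ of $C$ form a clique in $\cay(\Gamma)$, so only the upper bounds need proof. By inducing the action, embed $F(2^\Gamma)$ equivariantly in a free Borel $(G\times C)$-space $X$. Proposition \ref{prop:coarse}(a), applied to $X/C$, gives a $(\Gamma_0\times C)$-coloring of $X\times\V$. By \eqref{eq:params}, Lemma \ref{lem:down} applies with $q=k$. Let $c$ be the resulting coloring, and define
\[
c':X\times\G\to\Z/k\Z,\qquad c'(x,(\omega,i))=c(x,\omega)-i.
\]
This map is $(\Gamma_0\times C)$-invariant, and $c'(x,\cdot)$ is a coloring of $\G$ for each $x$. For a generator $s$ of $\Gamma$ we have $c'(sx,*)=c'(x,s\inv*)\neq c'(x,*)$. Thus $x\mapsto c'(x,*)$ is a Borel $k$-coloring of $F(2^\Gamma)$.

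For $\Delta$, argue in the same way with Proposition \ref{prop:coarse}(b) and $q=l$, noting that $1,\dots,k-1$ are nonzero modulo $l$.
\end{proof}

\begin{theorem}\label{th:lower}
Let $\mu$ be the uniform product measure on $2^\Delta$. There is $\epsilon>0$ such that no induced subgraph of $F(2^\Delta)$ of measure greater than $1-\epsilon$ has a measurable $(l-1)$-coloring. In particular, $\chi_B(F(2^\Delta))=l$.
\end{theorem}
\begin{proof}
Suppose $c$ is such a coloring, with values in $\PP_0(l-1)$. Extend it by a constant to all of $2^\Delta$. With $\Xi$ as in \eqref{eq:Xi}, define for $\omega\in\E^{(r)}$
\[
c_r(x,\omega)=\min\{c(gx)\mid g\in\Delta,\ g\inv*=\Xi(\omega)\},
\]
where the minimum refers to a fixed enumeration of the colors. This map is $(P\times H)$-invariant. For an arc $\omega\to\omega'$, the two sets of points $gx$ involved have a fixed finite size, and each point of one is adjacent to each point of the other. So $c_r(x,\omega)\neq c_r(x,\omega')$ outside a set of measure $O(\epsilon)$. Here and below, the constants do not depend on $c$ or on the arc.

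By downward induction, define invariant measurable maps $c_j:2^\Delta\times\E^{(j)}\to\PP_{r-j}(l-1)$ as follows. Let $c_j(x,u)$ be the downset generated by the values of $c_{j+1}(x,\cdot)$ on the arcs leaving $u$. If this downset is not proper, use a fixed default value instead. Say that an arc $u\to v$ of $\E^{(j)}$ \textit{fails at $x$} if $c_j(x,u)\leq c_j(x,v)$.

Fix such an arc $uv$. Suppose that no pair of consecutive arcs meeting at $u$ or at $v$ fails at $x$, as an arc of $\E^{(j+1)}$. Then the downsets at $u$ and $v$ omit the values of the incoming arcs. So both are proper, and
\[
c_{j+1}(x,uv)\in c_j(x,u)\setminus c_j(x,v).
\]
Thus $uv$ does not fail at $x$. There are at most $2|T|^2$ such pairs, so by induction every arc of every $\E^{(j)}$, $j\leq r$, fails on a set of measure $O(\epsilon)$.

Put $\bar c(x)=c_0(x,1)$. For $t\in T$, invariance gives $c_0(\rho tx,\rho t)=\bar c(x)$. Hence $\bar c(\rho tx)\neq\bar c(x)$ unless the arc $1\to\rho t$ fails at $\rho tx$. But $\bar c$ takes at most $n_0$ values, and $D=pn_0$. For small $\epsilon$ this contradicts Theorem \ref{th:bu}.
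\end{proof}

\section{Measurable Chromatic Numbers}\label{sec:measure}

Let $\nu$ be a Borel probability measure on the vertices of a Borel graph. Write $\chi_\nu$ for the least number of colors in a $\nu$-measurable coloring. Write $\chi_\nu^{ap}$ for the least $n$ such that there are induced subgraphs of measure arbitrarily close to 1 with measurable $n$-colorings. The suprema over $\nu$ are the \textit{measure chromatic number} $\chi_M$ and the \textit{approximate measure chromatic number} $\chi_M^{ap}$.

The separations in \cite{W1,W2} hold for $\chi_M$, and the one in \cite{T} concerns approximate colorings. Our groups realize every pair in all these senses at once.

\begin{theorem}\label{th:measure}
For the groups constructed for Theorem \ref{th:main}, each of $\chi_\mu$, $\chi_\mu^{ap}$, $\chi_M$ and $\chi_M^{ap}$ equals $k$ on $F(2^\Gamma)$ and $l$ on $F(2^\Delta)$, where $\mu$ is the uniform product measure.
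\end{theorem}
\begin{proof}
All four numbers lie between $\chi_\mu^{ap}$ and $\chi_B$. A subset of $F(2^\Gamma)$ of measure greater than $1-1/k$ contains a clique $\{i\cdot x\mid i=0,\dots,k-1\in C\}$, so $\chi_\mu^{ap}(F(2^\Gamma))\geq k$. Theorem \ref{th:lower} gives $\chi_\mu^{ap}(F(2^\Delta))\geq l$.
\end{proof}

Conley and Miller \cite{CM} proved that a locally finite Borel graph has Baire measurable chromatic number at most $2\chi-1$, and that $\chi_M\leq2\chi-1$ if the graph is hyperfinite. So for $l\geq2k$, Theorem \ref{th:main} has no Baire measurable analogue, and Theorem \ref{th:measure} cannot be witnessed by hyperfinite shift graphs.

\section{Further Problems}\label{sec:probs}

Weilacher \cite{W1} asked for examples with bipartite Cayley graphs and for examples without torsion. Theorem \ref{th:first} gives bipartite examples with an unbounded gap, but it does not determine their Borel chromatic numbers.

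\begin{prob}
Is every pair $k,l\geq3$ the pair of Borel chromatic numbers of the shift graphs of two marked groups with isomorphic bipartite Cayley graphs?
\end{prob}

Our lower bound uses both an element of finite order and nonamenability. We do not know whether either can be avoided in the Borel setting.

\begin{prob}
Among torsion free marked groups with isomorphic Cayley graphs, is $\chi_B(F(2^\Delta))$ bounded by a function of $\chi_B(F(2^\Gamma))$? Is there such a bound among amenable marked groups?
\end{prob}

\end{document}
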